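\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Ha}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\El}{\mathcal L}
\newcommand{\Rp}{\mathbb R_+}
\newcommand{\fin}{_{\rm fin}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\begin{document}
\sloppy
\title{On boundedness of $q$-deformed stochastic integrals and It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that for every $q\in(-1,1)$ the integral of a square integrable adapted biprocess with respect to the $q$-Brownian motion is a bounded operator. The constant in our estimate is $6/\sqrt{1-|q|}$, which is optimal up to an absolute factor. An estimate of this kind was known in the free case $q=0$, and its existence for $q\neq0$ was an open problem.

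We also prove It\^o's formula for the creation, annihilation, gauge and time processes without the degree assumptions under which \'Sniady \cite{Sn} obtained it. For the $q$-Brownian motion all terms of the formula exist in the operator norm. For creation and annihilation taken separately we show that the integrals may be unbounded.
\end{abstract}
\maketitle

\section{Introduction}
Our goal is to remove the degree restrictions from the $q$-deformed It\^o formula of \'Sniady \cite{Sn}, and to decide when the integrals which appear in it are bounded operators.

\subsection{Earlier quantum stochastic calculi}
In the bosonic calculus of Hudson and Parthasarathy \cite{HuP} the integrals are unbounded and It\^o's formula holds in a weak sense. Attal \cite{At} showed that it is an identity between operators for those integrals which happen to be bounded. In the free calculus, begun by K\"ummerer and Speicher \cite{KuS}, boundedness can be automatic. Biane and Speicher \cite[Theorem 3.2.1]{BiS} proved that an adapted biprocess $U$ with coefficients in the algebra $\M$ of the free Brownian motion $X$ satisfies
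\begin{equation}\label{eq:BS}
\Bigl\|\int U\sharp dX\Bigr\|\le 2\sqrt2\,\Bigl(\int\|U(t)\|^2_{\M\bar\otimes\M^{\rm op}}\,dt\Bigr)^{1/2}.
\end{equation}

\'Sniady \cite{Sn} built a calculus on the $q$-Fock space with four bounded integrators: creation $A^*$, annihilation $A$, gauge $\Lambda_\mu$ and time $T$. His seminorms weigh a coefficient according to the number of creation or annihilation operators in its normally ordered form. His It\^o formula (Theorem 5.1 there) needs four more assumptions, numbered 4--7 in his Theorem 4.4, which say that certain integrands and integrals have bounded degree. They exclude an integrand as simple as $e^{iX(t)}\otimes1$, where $X=A+A^*$ is the $q$-Brownian motion.

Later work concentrated on $X$. Donati-Martin \cite{DM} constructed the integral in $L^2$. Jekel, Kemp and Nikitopoulos \cite{JKN1,JKN2} proved a general It\^o formula and constructed the integral in $L^p$ for $p<\infty$. Bounded integrals of controlled integrands were obtained with rough path methods by Deya and Schott \cite{DS} for $q\ge0$, and by Chandra, Hairer and Peev \cite{CHP} in a smaller Banach algebra. Whether an analogue of \eqref{eq:BS} holds for $q\ne0$ is left open in the introductions of \cite{DS} and \cite{JKN2}.

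\subsection{Overview of this paper}
Section \ref{sec:fock} collects the tools. The only substantial one which we quote is an inequality of Bo\.zejko \cite{Boz}.

In Section \ref{sec:int} we define integrals with respect to the four basic processes and prove our central estimate (Theorem \ref{theo:main}):
\[
\Bigl\|\int U\sharp dX\Bigr\|\le\frac{6}{\sqrt{1-|q|}}\Bigl(\int\|U(t)\|_h^2\,dt\Bigr)^{1/2}.
\]
Here $\|\cdot\|_h$ is the Haagerup tensor norm, which does not exceed the projective one. As in \cite{BiS}, we differentiate the trace of a function of the integral. Bo\.zejko's inequality replaces freeness, at the price of a constant exponential in $1/(1-|q|)$, and the argument is arranged so that only the logarithm of this constant enters the result. For $q=0$ we also lower the constant in \eqref{eq:BS}.

Theorem \ref{theo:sharp} shows that little can be changed in this estimate. The order of the constant is right at both ends of $(-1,1)$. The tensor norm used in \eqref{eq:BS} does not suffice for any $q\neq0$. Multiples of $X$ are the only combinations of $A$ and $A^*$ for which the estimate holds.

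Section \ref{sec:iter} treats iterated integrals. In Section \ref{sec:ito} we prove It\^o's formula with no degree assumptions (Theorem \ref{theo:ito}), obtain its operator norm version for $X$ (Theorem \ref{theo:itoX}), and apply the estimate to stochastic differential equations.

\section{Operators on the deformed Fock space}\label{sec:fock}
\subsection{Fock space and basic processes}
Fix $q\in(-1,1)$. For a Hilbert space $\mathcal K$, the operator $P^{(n)}=\sum_{\sigma\in S_n}q^{{\rm inv}(\sigma)}\sigma$ on $\mathcal K^{\otimes n}$ is positive and invertible, and
\begin{equation}\label{eq:P}
P^{(n+1)}\le(1-|q|)^{-1}\,1\otimes P^{(n)},
\end{equation}
see \cite{BoS}. The Fock space $\Gamma(\mathcal K)$ is the direct sum of the spaces $\mathcal K^{\otimes n}$ with the scalar products $\langle\cdot,P^{(n)}\cdot\rangle_{\rm free}$, linear in the second variable. We write $\Omega$ for the vacuum, $\tau=\langle\Omega,\cdot\,\Omega\rangle$, $\Pi_n$ for the projection on $\mathcal K^{\otimes n}$, and $N=\sum n\Pi_n$. A unitary $V$ induces the unitary $\Gamma(V)=\bigoplus V^{\otimes n}$.

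The creation operator $a^*(\psi)\Psi=\psi\otimes\Psi$ and its adjoint $a(\psi)$ are bounded, and
\begin{equation}\label{eq:ccr}
a(\psi)a^*(\psi')=q\,a^*(\psi')a(\psi)+\langle\psi,\psi'\rangle .
\end{equation}
Put $\omega(\psi)=a(\psi)+a^*(\psi)$. For a bounded operator $L$ on $\mathcal K$, let $\lambda(L)$ be the sum of the actions of $L$ on the single tensor factors. Put $\gamma_\mu=\mu^N$ for $|\mu|\le1$.

From now on $\Ha=L^2(\Rp)$, $\Ha_t=L^2(0,t)$ and $\Gamma=\Gamma(\Ha)$. Let $\Gamma_{\le m}=\bigoplus_{n\le m}\Ha^{\otimes n}$ and $\Gamma\fin=\bigcup_m\Gamma_{\le m}$. If $\Pi_I$ is the projection on $L^2(I)$, then $\lambda(\Pi_I)$ is the number of particles in $I$. The basic processes are
\[
A(t)=a(\chi_{(0,t)}),\quad A^*(t)=a^*(\chi_{(0,t)}),\quad \Lambda_\mu(t)=\gamma_\mu\lambda(\Pi_{(0,t)}),\quad T(t)=t,
\]
and $X=A+A^*$. Unlike \cite{Sn} we allow $|\mu|=1$, where $\Lambda_\mu(t)$ is unbounded.

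We adjoin to $\Ha$ a unit vector $\phi\perp\Ha$, which will stand for an infinitesimal increment. Put $\hat\Ha=\Ha\oplus\mathbb C\phi$ and $\omega=\omega(\phi)$. Let $\Gamma_\phi\subset\Gamma(\hat\Ha)$ be the closed span of the tensors which have exactly one factor $\phi$ and all other factors in $\Ha$.

\subsection{Gradient and divergence}
The gradient $\nabla:\Gamma\fin\to L^2(\Rp;\Gamma_\phi)$, a version of the one in \cite{LP}, is given by
\[
\nabla_t(\psi_1\otimes\dots\otimes\psi_n)=\sum_k\psi_k(t)\ \psi_1\otimes\dots\otimes\psi_{k-1}\otimes\phi\otimes\psi_{k+1}\otimes\dots\otimes\psi_n.
\]
We identify the $n$-particle part of $L^2(\Rp;\Gamma_\phi)$ with the square integrable functions $u(x,k)$ of $x\in\Rp^n$ and $k\in\{1,\dots,n\}$, where $k$ is the position of $\phi$ and $x_k=t$. Then $\nabla f(x,k)=f(x)$. Define
\[
\delta u(x)=\sum_k u(x,k).
\]
Both maps intertwine the actions of $S_n$. Hence they are mutually adjoint for the deformed scalar product as well as for the free one. We have $\delta\nabla=N$. To vectors with infinitely many components we apply $\nabla$ and $\delta$ componentwise.

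We say that $u\in L^2(\Rp;\Gamma_\phi)$ has \emph{height} at most $m$ if, for almost every $t$, the vector $u_t$ has at most $m$ particles in $(t,\infty)$. This means that $u(x,k)=0$ whenever more than $m$ coordinates of $x$ exceed $x_k$.

\begin{lem}\label{lem:height}
Let $u,u'$ have height at most $m$. Then $\delta u\in\Gamma$ and $\|\delta u\|\le\sqrt{m+1}\,\|u\|$. If $(I_i)$ runs through a sequence of partitions of $[0,t)$ into intervals with mesh tending to $0$, then
\[
\sum_i\langle\delta(\chi_{I_i}u),\delta(\chi_{I_i}u')\rangle\longrightarrow\int_0^t\langle u_s,u'_s\rangle\,ds .
\]
\end{lem}
\begin{proof}
The operator $\sqrt{P^{(n)}}$ is a linear combination of permutations. It commutes with $\delta$ and with multiplication by $\chi_I(x_k)$, and it preserves the bound on the height. Applying it to each component of $u$ and $u'$, we reduce the lemma to $q=0$.

For almost every $x$ at most $m+1$ terms of $\sum_ku(x,k)$ are nonzero, so the Schwarz inequality gives the first claim. The difference of the two sides in the second claim is
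\[
\sum_n\int_{\Rp^n}\sum_{k\ne l}\overline{u(x,k)}\,u'(x,l)\sum_i\chi_{I_i}(x_k)\chi_{I_i}(x_l)\,dx .
\]
The integrand tends to $0$ almost everywhere. It is dominated by $\sum_k|u(x,k)|\sum_l|u'(x,l)|$, whose total integral is at most $(m+1)\|u\|\,\|u'\|$.
\end{proof}

\subsection{Adapted operators and their extensions}
An operator $S:\Gamma\fin\to\Gamma$ is \emph{adapted at time $t$} if it is bounded on each $\Gamma_{\le m}$ and commutes with $\Gamma(V)$ for every unitary $V$ of $\Ha$ which fixes $\Ha_t$ pointwise. The bounded operators adapted at time $t$ form a von Neumann algebra $\B_t$. It contains the algebra $\A_t$ of \cite{Sn}, which is the $C^*$-algebra generated by the operators $a(\psi)$, $\gamma_\mu$ and $\gamma_\mu\lambda(L\oplus0)$ with $\psi\in\Ha_t$, $|\mu|<1$ and $L$ acting on $\Ha_t$.

\begin{lem}\label{lem:ext}
Let $S$ be adapted at time $t$, and let $V:\Ha\to\hat\Ha$ be a unitary fixing $\Ha_t$. The operator $\Gamma(V)S\Gamma(V)^*$ does not depend on $V$ and extends $S$; we denote it by $S$ again. It preserves $\Gamma$ and $\Gamma_\phi$, and for $\Psi\in\Gamma\fin$
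\[
\nabla_sS\Psi=S\nabla_s\Psi\qquad\text{for almost every }s>t.
\]
\end{lem}
\begin{proof}
Independence of $V$ is immediate from the definition. Call the operator $\tilde S$. If $L$ is selfadjoint and vanishes on $\Ha_t$, then $\tilde S$ commutes with $\Gamma(e^{i\theta L})=e^{i\theta\lambda(L)}$. Differentiating matrix elements between finite particle vectors, we see that it commutes with $\lambda(L)$ componentwise. By linearity this holds for all $L$ acting on $\hat\Ha\ominus\Ha_t$. The same applies to $S$.

In particular $S$ preserves $\Gamma(\Ha_t\oplus\mathcal K)$ for every finite dimensional $\mathcal K\subset\Ha\ominus\Ha_t$. Choosing $V$ which fixes $\mathcal K$ too, we get $\tilde S=S$ on the finite particle vectors of this subspace. By density $\tilde S=S$ on $\Gamma\fin$. Taking for $L$ the projection on $\phi$ shows that $\tilde S$ preserves $\Gamma_\phi$. Finally, for $h\in L^2(t,\infty)$ and $L=\langle h,\cdot\rangle\phi$, the restriction of $\lambda(L)$ to $\Gamma\fin$ is $\int\overline{h(s)}\,\nabla_s\,ds$. This gives the last claim.
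\end{proof}

\subsection{The algebra $\M$ and the map $P_0$}
Let $\M$ be the von Neumann algebra generated by all $X(s)$, and let $\M_t\subset\B_t$ be generated by $X(s)$, $s\le t$. We recall some facts from \cite{BKS}. The algebra $\M$ acts naturally on $\Gamma(\hat\Ha)$, and $\tau$ is a faithful normal trace on the algebra generated by $\M$ and $\omega$. We write $\|x\|_2=\|x\Omega\|$. We have $\|\omega\|=2/\sqrt{1-q}$. For each algebraic tensor $\xi\in\Ha^{\otimes n}$ there is a unique Wick product $W(\xi)\in\M$ with $W(\xi)\Omega=\xi$. It is a linear combination of normally ordered products of $n$ creation and annihilation operators. Wick products span a weak$^*$ dense subalgebra of $\M$.

\begin{theo}[Bo\.zejko \cite{Boz}; see also \cite{Nou}]\label{theo:boz}
Put $c_q=\prod_{j\ge1}(1-|q|^j)^{-1}$. For $\xi\in\Ha^{\otimes n}$ we have $\|W(\xi)\|\le(n+1)\,c_q^{3/2}\,\|\xi\|$.
\end{theo}

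As in \cite{Sn}, for $S\in\B_t$ or $S\in\M$ we put $P_0(S)=a(\phi)Sa^*(\phi)|_\Gamma$. Since $a^*(\phi)|_\Gamma$ is an isometry, $P_0$ is unital, normal and completely positive. By \eqref{eq:ccr} we have $P_0(W(\xi))=q^nW(\xi)$ for $\xi\in\Ha^{\otimes n}$. Hence $P_0$ preserves $\M$ and $\M_t$, and $P_0(x)\Omega=q^Nx\Omega$ for $x\in\M$. For $x,y\in\M$ we get the formula of Donati-Martin \cite{DM}:
\begin{equation}\label{eq:DM}
\tau(y\,\omega x\omega)=\langle y^*\Omega,a(\phi)x\phi\rangle=\tau(yP_0(x)).
\end{equation}

\begin{lem}\label{lem:kappa}
Put $\kappa_q=c_q^3\,(1+|q|)(1-|q|)^{-3}$. For $x,y\in\M$
\[
\|x\omega y\|_2^2\le\kappa_q\,\|x\|_2^2\,\|y\|_2^2 .
\]
Moreover $\log\kappa_q\le9|q|/(1-|q|)$.
\end{lem}
\begin{proof}
Write $r=|q|$. For positive $z\in\M$ we have $|\langle\xi,z\Omega\rangle|=|\tau(W(\xi)^*z)|\le\|W(\xi)\|\tau(z)$. By Theorem \ref{theo:boz}, $\|\Pi_nz\Omega\|\le(n+1)c_q^{3/2}\tau(z)$. Now \eqref{eq:DM} gives
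\[
\|x\omega y\|_2^2=\langle x^*x\Omega,q^Nyy^*\Omega\rangle\le c_q^3\sum_n(n+1)^2r^n\,\|x\|_2^2\|y\|_2^2=\kappa_q\|x\|_2^2\|y\|_2^2 .
\]
Since $1-r^k\ge kr^{k-1}(1-r)$, we have
\[
\log c_q=\sum_{k\ge1}\frac{r^k}{k(1-r^k)}\le\frac{\pi^2}6\,\frac r{1-r}.
\]
Both $\log(1+r)$ and $-\log(1-r)$ are at most $r/(1-r)$, and $\pi^2/2+4<9$.
\end{proof}

\section{Stochastic integrals}\label{sec:int}
\subsection{Bioperators and biprocesses}
We use the notation of \cite{BiS,Sn}: $(F\otimes G)\sharp S=FSG$, $S(F\otimes G)=SF\otimes G$, $(F\otimes G)S=F\otimes GS$ and $(F\otimes G)^*=G^*\otimes F^*$. A biprocess $R$ is \emph{adapted} if $R(t)\in\B_t\otimes\B_t$. It is \emph{simple} if it is a finite sum $\sum R_i\chi_{[t_i,t_{i+1})}$. The integral of a simple biprocess with respect to $S$ is $\sum R_i\sharp[S(t_{i+1})-S(t_i)]$.

\subsection{Integrals with respect to the four basic processes}
We follow the definition by gradient and divergence which Belavkin \cite{Bel} and Lindsay \cite{Lin} gave in the bosonic case. An \emph{integrand} is a weakly measurable family of bounded operators
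\[
K(t)=\begin{pmatrix}K_{00}(t)&K_{01}(t)\\K_{10}(t)&K_{11}(t)\end{pmatrix}\quad\text{on }\Gamma\oplus\Gamma_\phi
\]
with two properties. First, $K(t)$ commutes with $\Gamma(V)$ for every unitary $V$ of $\hat\Ha$ which fixes $\Ha_t$ and $\phi$. Second, as functions of $t$,
\begin{equation}\label{eq:integrable}
\|K_{00}\|\in L^1,\qquad\|K_{01}\|,\ \|K_{10}\|\in L^2,\qquad\|K_{11}\|\in L^\infty .
\end{equation}
For $\Psi\in\Gamma\fin$ write $\vec\Psi_s=\Psi\oplus\nabla_s\Psi$.

\begin{prop}\label{prop:int}
For every integrand $K$ and $0\le t\le\infty$ the formula
\begin{equation}\label{eq:def}
\langle\Phi,M(t)\Psi\rangle=\int_0^t\langle\vec\Phi_s,K(s)\vec\Psi_s\rangle\,ds\qquad(\Phi,\Psi\in\Gamma\fin)
\end{equation}
defines an operator $M(t):\Gamma\fin\to\Gamma$, called the integral of $K$. On each $\Gamma_{\le m}$ the family $M(t)$ is uniformly bounded and strongly continuous. For finite $t$ the operator $M(t)$ is adapted at time $t$.
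\end{prop}
\begin{proof}
Let $\Psi\in\Gamma_{\le m}$ and write $K(s)\vec\Psi_s=w_s\oplus u_s$. From $\|\nabla\Psi\|\le\sqrt m\,\|\Psi\|$ and \eqref{eq:integrable} we see that $\|w\|_{L^1}$ and $\|u\|_{L^2}$ are at most a constant times $\|\Psi\|$. The operator $K(s)$ commutes with the number of particles in $(s,\infty)$, so $u$ has height at most $m$. Thus
\begin{equation}\label{eq:uw}
M(t)\Psi=\delta(\chi_{(0,t)}u)+\int_0^tw_s\,ds
\end{equation}
satisfies \eqref{eq:def}, and Lemma \ref{lem:height} gives boundedness and continuity. If $V$ fixes $\Ha_t$ and $\phi$, then $\nabla_s$ and $K(s)$ commute with $\Gamma(V)$ for almost every $s<t$. So $M(t)$ is adapted.
\end{proof}

Given an adapted biprocess $R$ and a basic process $S$, we form the matrix $K$ whose only nonzero entry is
\[
\begin{array}{c|cccc}
S&T&A&A^*&\Lambda_\mu\\ \hline
\text{entry}&K_{00}=R\sharp1&K_{01}=R\sharp a(\phi)&K_{10}=R\sharp a^*(\phi)&K_{11}=R\sharp\gamma_\mu
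\end{array}
\]
If $K$ is an integrand, we call $R$ \emph{integrable with respect to $S$} and write $M(t)=\int_0^tR\sharp dS$. For simple $R$ this is the Riemann sum. Indeed, $a^*(\chi_I)\Psi=\delta(\chi_I\,a^*(\phi)\Psi)$ and $\gamma_\mu\lambda(\Pi_I)=\delta\chi_I\gamma_\mu\nabla$, and by Lemma \ref{lem:ext} the coefficients commute with $\nabla_s$ for $s\in I$. The case of $A$ follows by taking adjoints.

Let us compare \eqref{eq:integrable} with the conditions of \cite{Sn}. In the notation used there $K_{10}\Psi=\sum_k\phi\otimes_kQ_k[R]\Psi$, so the $L^2$ norm of $\|K_{10}\|$ is at most $\|R\|_{A^*}$ by Minkowski's inequality. The same holds for $A$, and for $T$ the conditions coincide.

For the gauge process \cite{Sn} uses the supremum of $\sqrt{nm}\,\|\Pi_m[R(t)\sharp\gamma_\mu\lambda(\Pi_{(t,\infty)})]\Pi_n\|$. Its finiteness implies our condition if $R\sharp\gamma_\mu$ changes the number of particles by a bounded amount. In general it does not control the integral, so some change is necessary. To see this, let $q=0$ and $0<\mu<1$, let $p$ be the projection on $L^2(1,\infty)\subset\Ha^{\otimes1}$, and put $v=\sum_{n\le l}n^{-1/2}A^*(1)^{n-1}p$. Take $R=(F\otimes1)\chi_{[1,2)}$, where $F\in\A_1$ satisfies $F\gamma_\mu=vv^*$. The supremum equals $1$, while the integral $vv^*\lambda(\Pi_{(1,2)})$ has norm $\sum_{n\le l}1/n$.

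\subsection{Norm of an integral with respect to the $q$-Brownian motion}
We first prove an estimate with two parameters. The first is the usual conditional variance. The second measures how far the increments are from being free from the past.

\begin{theo}\label{theo:two}
Let $U$ be a simple biprocess with $U(t)\in\M_t\otimes\M_t$, and put $D(t)=U(t)\sharp\omega$. Let $\alpha,\beta\ge0$ be step functions with integrals $0<\bar\alpha\le\bar\beta<\infty$ such that for all $t$ and all $x,y\in\M$
\begin{equation}\label{eq:ab}
\begin{gathered}
\|xD(t)\|_2^2\le\alpha(t)\|x\|_2^2,\qquad\|D(t)y\|_2^2\le\alpha(t)\|y\|_2^2,\\
\|xD(t)y\|_2^2\le\beta(t)\|x\|_2^2\|y\|_2^2 .
\end{gathered}
\end{equation}
Then
\[
\Bigl\|\int U\sharp dX\Bigr\|\le2\sqrt{\bar\alpha\,\bigl(1+\log(2\bar\beta/\bar\alpha)\bigr)} .
\]
If $U=U^*$, then $2\bar\beta$ can be replaced by $\bar\beta$.
\end{theo}
\begin{proof}
Let $M(t)=\int_0^tU\sharp dX$. Assume first that $U=U^*$, so that $M$ and $D$ are selfadjoint. For $p,r,r'\ge0$ put
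\[
f(t,p)=\tau(e^{pM(t)}),\qquad g(t,r,r')=\tau\bigl(e^{rM(t)}D(t)e^{r'M(t)}D(t)\bigr).
\]
We often suppress $t$.

\emph{Step 1: the derivative of $f$.} Let $U$ be constant on $[t,t+h]$ and put $\psi=h^{-1/2}\chi_{(t,t+h)}$. Then $M(t+h)=M(t)+\sqrt h\,U(t)\sharp\omega(\psi)$. The second quantization of the reflection which exchanges $\psi$ and $\phi$ fixes $\Omega$ and commutes with $\M_t$. Therefore
\[
f(t+h,p)=\tau\bigl(e^{p(M(t)+\sqrt hD(t))}\bigr).
\]
The reflection $\phi\mapsto-\phi$ shows that the right hand side is even in $\sqrt h$. Expanding it to second order, we find the right derivative
\begin{equation}\label{eq:df}
\partial_tf(p)=\frac p2\int_0^pg(r,p-r)\,dr .
\end{equation}
The function $f$ is continuous, and \eqref{eq:df} is jointly continuous on each interval where $U$ is constant. Hence $f$ is piecewise $C^1$ in $t$.

\emph{Step 2: two bounds for $g$.} We claim that
\begin{equation}\label{eq:g}
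g(r,r')\le\beta f(r)f(r'),\qquad g(r,r')\le\alpha f(r+r').
\end{equation}
The first bound follows from $g(r,r')=\|e^{rM/2}De^{r'M/2}\|_2^2$. For the second, let $\nu$ be the joint spectral measure, in the vector $D\in L^2(\tau)$, of left and right multiplication by $M$. Then $g(r,r')=\int e^{rx+r'y}d\nu(x,y)$. With $p=r+r'>0$, convexity gives $e^{rx+r'y}\le\frac rpe^{px}+\frac{r'}pe^{py}$. Finally $\int e^{px}d\nu=\|e^{pM/2}D\|_2^2\le\alpha f(p)$, and likewise for $y$.

\emph{Step 3: a differential inequality.} Fix $0\le p_0<p_1<\infty$ and put
\[
\Theta(t,z)=\int_{p_0}^{p_1}e^{-pz}f(t,p)\,dp,\qquad J(t,z)=-\partial_z\Theta(t,z)\ge0 .
\]
In \eqref{eq:df} we use the second bound of \eqref{eq:g} where $\min(r,p-r)<p_0$. This set has length at most $2p_0$. Elsewhere we use the first bound. We obtain
\begin{equation}\label{eq:burgers}
\begin{aligned}
\partial_t\Theta&\le p_0\alpha J+\frac\beta2\int_{p_0}^{p_1}\!\!\int_{p_0}^{p_1}(r+r')e^{-(r+r')z}f(r)f(r')\,dr\,dr'\\
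&=(p_0\alpha+\beta\Theta)J .
\end{aligned}
\end{equation}
This is a one-sided form, with an added drift, of the Burgers equation for the Cauchy transform of the free Brownian motion.

\emph{Step 4: following a characteristic.} Fix $z_0>0$ and put
\[
\theta_0=\frac{e^{-p_0z_0}}{z_0},\qquad z(t)=z_0+\int_0^t(p_0\alpha+\theta_0\beta)\,ds,\qquad\theta(t)=\Theta(t,z(t)).
\]
Since $f(0,p)=1$ and $p_1<\infty$, we have $\theta(0)<\theta_0$. By \eqref{eq:burgers}, $\theta'\le\beta(\theta-\theta_0)J$. So $\theta$ does not increase while it is below $\theta_0$, and it never reaches $\theta_0$. Letting $p_1\to\infty$ we get
\[
\int_{p_0}^\infty e^{-pz(\infty)}\,\tau(e^{pM(\infty)})\,dp\le\theta_0 .
\]
As $\tau$ is faithful, this forces $M(\infty)\le z(\infty)$. Now let $l=\log(\bar\beta/\bar\alpha)$, and choose $z_0=\sqrt{\bar\alpha(1+l)}$ and $p_0=l/z_0$. Then
\[
z(\infty)=z_0+\frac{\bar\alpha l+\bar\alpha}{z_0}=2\sqrt{\bar\alpha(1+l)} .
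\]
The same bound holds for $-M(\infty)$, which proves the selfadjoint case.

\emph{Step 5: the general case.} Steps 1--4 apply without change to
\[
\mathbf M=\begin{pmatrix}0&M\\M^*&0\end{pmatrix},\qquad\mathbf D=\begin{pmatrix}0&D\\D^*&0\end{pmatrix}
\]
and the normalized trace on $2\times2$ matrices, for which $\|x\|_2^2=\frac12\sum\|x_{ij}\|_2^2$. The first two conditions of \eqref{eq:ab} for $\mathbf D$ follow entry by entry, with the same $\alpha$. For the third, $(x\mathbf Dy)_{ij}=x_{i1}Dy_{2j}+x_{i2}D^*y_{1j}$, so
\[
\|(x\mathbf Dy)_{ij}\|_2^2\le\beta\,\bigl(\|x_{i1}\|_2^2+\|x_{i2}\|_2^2\bigr)\bigl(\|y_{1j}\|_2^2+\|y_{2j}\|_2^2\bigr).
\]
Summing over $i,j$ gives the third condition with $2\beta$ in place of $\beta$.
\end{proof}

The Haagerup norm of $U\in\M\otimes\M$ is
\[
\|U\|_h=\inf\Bigl\{\Bigl\|\sum F_jF_j^*\Bigr\|^{1/2}\Bigl\|\sum G_j^*G_j\Bigr\|^{1/2}:\ U=\sum F_j\otimes G_j\Bigr\}.
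\]
Let $\El$ be the space of Bochner measurable functions $U$ with values in the completion of $\M\otimes\M$, such that $U(t)$ lies in the closure of $\M_t\otimes\M_t$ and
\[
\|U\|_X=\Bigl(\int_0^\infty\|U(t)\|_h^2\,dt\Bigr)^{1/2}<\infty .
\]
Simple biprocesses with $U(t)\in\M_t\otimes\M_t$ are dense in $\El$: on each dyadic interval replace $U$ by its average over the preceding one, then truncate and approximate the values. Since $a^*(\phi)|_\Gamma$ is an isometry,
\begin{equation}\label{eq:h}
\bigl\|U\sharp a^*(\phi)|_\Gamma\bigr\|\le\|U\|_h,\qquad\bigl\|U\sharp a(\phi)|_{\Gamma_\phi}\bigr\|\le\|U\|_h .
\end{equation}
Hence Proposition \ref{prop:int} defines $\int U\sharp dX$ on $\Gamma\fin$ for all $U\in\El$, continuously in $U$.

\begin{theo}\label{theo:main}
For every $q\in(-1,1)$ and $U\in\El$ the integral $\int_0^tU\sharp dX$ belongs to $\M_t$, is norm continuous in $t$, and
\[
\Bigl\|\int U\sharp dX\Bigr\|\le2\sqrt{1+\log(2\kappa_q)}\ \|U\|_X\le\frac6{\sqrt{1-|q|}}\,\|U\|_X .
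\]
If $U=U^*$, then $2\kappa_q$ can be replaced by $\kappa_q$.
\end{theo}
\begin{proof}
By density it is enough to prove the estimate for simple $U$. Let $U(t)=\sum F_j\otimes G_j$. The matrix $[G_jG_k^*]$ has norm $\|\sum G_j^*G_j\|$, and $P_0$ is unital and completely positive. Hence \eqref{eq:DM} gives
\[
\|xD\|_2^2=\sum_{j,k}\tau\bigl(xF_jP_0(G_jG_k^*)F_k^*x^*\bigr)\le\Bigl\|\sum G_j^*G_j\Bigr\|\,\Bigl\|\sum F_jF_j^*\Bigr\|\,\|x\|_2^2 .
\]
Applying this to $U^*$ we get the same bound for $\|Dy\|_2^2$. By Lemma \ref{lem:kappa},
\begin{align*}
\|xDy\|_2&\le\sqrt{\kappa_q}\sum_j\|xF_j\|_2\|G_jy\|_2\\
&\le\sqrt{\kappa_q}\,\Bigl\|\sum F_jF_j^*\Bigr\|^{1/2}\Bigl\|\sum G_j^*G_j\Bigr\|^{1/2}\|x\|_2\|y\|_2 .
\end{align*}
So Theorem \ref{theo:two} applies with $\alpha=\|U\|_h^2$ and $\beta=\kappa_q\alpha$. Finally, Lemma \ref{lem:kappa} gives $1+\log2+\log\kappa_q\le9/(1-|q|)$.
\end{proof}

\begin{coro}\label{coro:free}
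The constant $2\sqrt2$ in \eqref{eq:BS} can be replaced by $2\sqrt{1+\log2}<2.61$. For $U=U^*$ it can be replaced by $2$, which is optimal.
\end{coro}
\begin{proof}
For $q=0$ we have $P_0=\tau$. By \eqref{eq:DM}, $\|xDy\|_2$ is the $L^2$ norm of the product $(x\otimes y)U$ in $\M\bar\otimes\M^{\rm op}$. So we may take $\alpha=\beta=\|U\|^2_{\M\bar\otimes\M^{\rm op}}$ in Theorem \ref{theo:two}. Optimality follows from $\|X(1)\|=2$.
\end{proof}

\subsection{Optimality of the estimate}
Let $C_q$ be the least constant such that $\|\int U\sharp dX\|\le C_q\|U\|_X$ on $\El$.

\begin{theo}\label{theo:sharp}
\begin{enumerate}
\item For every $q\in(-1,1)$ we have $\frac13\le\sqrt{1-|q|}\;C_q\le6$.
\item If $q\ne0$, then \eqref{eq:BS} does not hold with any constant.
\item Let $Z=zA^*+z'A$ with $z\ne z'$. There is $U\in\El$ with $\sup_t\|\int_0^tU\sharp dZ\|=\infty$.
\item There is a biprocess with $R(t)\in\A_t\otimes\A_t$ and $\int\|R\|_h^2\,dt<\infty$ such that $\sup_t\|\int_0^tR\sharp dX\|=\infty$.
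\end{enumerate}
\end{theo}
\begin{proof}
Put $e_j=\chi_{(j-1,j)}$ and $\omega_j=\omega(e_j)$.

(1) The upper bound is Theorem \ref{theo:main}. For $q\ge0$ the lower bound follows from $\|X(1)\|=2/\sqrt{1-q}$. Let $q<0$. The operator $M_n=n^{-1/2}\sum_{j\le n}\omega_j\omega_{n+j}$ is the integral of a biprocess with $\|U\|_X=2/\sqrt{1-q}$. We have $\Pi_{2m}M_n^m\Omega=\xi_n^{\otimes m}$, where $\xi_n=n^{-1/2}\sum_{j\le n}e_j\otimes e_{n+j}$.

A permutation contributes to $\|\xi_n^{\otimes m}\|^2$ only if it preserves the parity of positions. It then induces two permutations $\sigma,\sigma'\in S_m$. Its free scalar product is $n^{c-m}$, where $c$ is the number of cycles of $\sigma^{-1}\sigma'$. As $n\to\infty$ only the terms with $\sigma=\sigma'$ survive, and these have $4\,{\rm inv}(\sigma)$ inversions. Hence
\[
\Bigl(\frac{2C_q}{\sqrt{1-q}}\Bigr)^{2m}\ge\lim_{n\to\infty}\|\xi_n^{\otimes m}\|^2=\sum_{\sigma\in S_m}q^{4\,{\rm inv}(\sigma)}=\prod_{k=1}^m\frac{1-q^{4k}}{1-q^4}.
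\]
Taking $m$-th roots and letting $m\to\infty$ we get $C_q^2\ge\frac{1-q}{4(1-q^4)}\ge\frac1{8(1-|q|)}$.

(2) Let $U=\sum_{j\le d}\omega_j\otimes\omega_j$ on $[d,d+1)$ and $U=0$ elsewhere. (For a related use of such sums see \cite{BCKW}.) By \eqref{eq:P} the row $[a^*(e_1),\dots,a^*(e_d)]$ has norm at most $(1-|q|)^{-1/2}$. Splitting the first tensor factor into its creation and annihilation parts, we get
\[
\|U\|_{\M\bar\otimes\M^{\rm op}}\le2(1-|q|)^{-1/2}\|\omega\|\sqrt d .
\]
On the other hand $\tau(\omega_{d+1}\int U\sharp dX)=qd$, so the integral has norm at least $|q|d$.

(3) and (4). In case (3) put $Y_j=i\omega_j$. In case (4) put $Y_j=a^*(e_j)-a(e_j)$ and $Z=X$. Let $Z_j=Z(j)-Z(j-1)$. For real $\theta$ the operators $v_j=\exp(\theta Y_j)$ and $u_j=v_1\cdots v_{j-1}$ are unitary. Take the biprocess equal to $j^{-1}u_j\otimes u_j^*$ on $[j-1,j)$. It has the required properties, and its integral up to time $n$ is $M(n)=\sum_{j\le n}j^{-1}u_jZ_ju_j^*$.

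Let $\Psi=u_{n+1}\Omega$. Then $u_j^*\Psi=v_j\Psi_j$, where $\Psi_j=v_{j+1}\cdots v_n\Omega$ is a unit vector with $a(e_j)\Psi_j=0$. By normal ordering, $\Psi_j$ and $\Omega$ define the same state on the $C^*$-algebra generated by $a(e_j)$. Therefore
\[
\langle\Psi,M(n)\Psi\rangle=\tau(v_1^*Z_1v_1)\sum_{j\le n}\frac1j,\qquad\tau(v_1^*Z_1v_1)=\theta\,\tau([Z_1,Y_1])+O(\theta^2).
\]
The number $\tau([Z_1,Y_1])$ equals $i(z'-z)$ in case (3) and $2$ in case (4). So for small $\theta\neq0$ we have $\|M(n)\|\to\infty$.
\end{proof}

\section{Iterated integrals}\label{sec:iter}
Let $K,K'$ be integrands with integrals $M,M'$. By Lemma \ref{lem:ext} the operators $M(s)$ and $M'(s)$ act diagonally on $\Gamma\oplus\Gamma_\phi$. Fix $t<\infty$ and consider a sequence of partitions of $[0,t)$ into intervals $I_i=[t_i,t_{i+1})$ with mesh tending to $0$. We write $M(I_i)=M(t_{i+1})-M(t_i)$.

\begin{theo}\label{theo:iter}
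For $\Phi,\Psi\in\Gamma\fin$,
\[
\sum_i\langle M(t_i)\Phi,M'(I_i)\Psi\rangle\longrightarrow\int_0^t\langle M(s)\vec\Phi_s,K'(s)\vec\Psi_s\rangle\,ds .
\]
If $\sup_s\|M(s)\|<\infty$, then $MK'$ and $K'M$ are integrands.
\end{theo}
\begin{proof}
Write $K'(s)\vec\Psi_s=w'_s\oplus u'_s$. We use \eqref{eq:uw}, the duality of $\delta$ and $\nabla$ on each component, and Lemma \ref{lem:ext} for $M(t_i)$. They give
\[
\langle M(t_i)\Phi,M'(I_i)\Psi\rangle=\int_{I_i}\bigl(\langle M(t_i)\Phi,w'_s\rangle+\langle M(t_i)\nabla_s\Phi,u'_s\rangle\bigr)\,ds .
\]
A single unitary $V$ fixing $\Ha_t$ implements the extension of all $M(s)$ with $s\le t$. So the extensions are also uniformly bounded and strongly continuous on vectors with at most $m$ particles. The integrand is thus dominated by a multiple of $\|w'_s\|+\|\nabla_s\Phi\|\,\|u'_s\|$, and we may pass to the limit.

The extension of $M(s)$ is unitarily equivalent to $M(s)$, preserves $\Gamma$ and $\Gamma_\phi$, and commutes with the required operators $\Gamma(V)$. This proves the last claim.
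\end{proof}

\section{It\^o's formula}\label{sec:ito}
\subsection{The four basic processes}
Let $\Delta$ be the projection of $\Gamma\oplus\Gamma_\phi$ on $\Gamma_\phi$. The two parts of the next theorem are the $q$-analogues of the formulas of \cite{HuP} and \cite{At}.

\begin{theo}\label{theo:ito}
Let $K,K'$ be arbitrary integrands with integrals $M,M'$. For $0\le t\le\infty$ and $\Phi,\Psi\in\Gamma\fin$,
\begin{multline}\label{eq:weak}
\langle M(t)\Phi,M'(t)\Psi\rangle=\int_0^t\Bigl(\langle M(s)\vec\Phi_s,K'(s)\vec\Psi_s\rangle+\langle K(s)\vec\Phi_s,M'(s)\vec\Psi_s\rangle\\
+\langle K(s)\vec\Phi_s,\Delta K'(s)\vec\Psi_s\rangle\Bigr)ds .
\end{multline}
If $\sup_s\|M(s)\|$ and $\sup_s\|M'(s)\|$ are finite, then
\[
MK'+KM'+K\Delta K'
\]
is an integrand, and its integral is $M(t)M'(t)$.
\end{theo}
\begin{proof}
By continuity we may assume that $t<\infty$. The left hand side of \eqref{eq:weak} equals
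\[
\sum_i\langle M(t_i)\Phi,M'(I_i)\Psi\rangle+\sum_i\langle M(I_i)\Phi,M'(t_i)\Psi\rangle+\sum_i\langle M(I_i)\Phi,M'(I_i)\Psi\rangle .
\]
By Theorem \ref{theo:iter} the first two sums tend to the first two terms of \eqref{eq:weak}. For the third, write $K(s)\vec\Phi_s=w_s\oplus u_s$ and $K'(s)\vec\Psi_s=w'_s\oplus u'_s$. Then $M(I_i)\Phi=\delta(\chi_{I_i}u)+\int_{I_i}w$. If $\Phi,\Psi\in\Gamma_{\le m}$, we have
\[
\sum_i\|\delta(\chi_{I_i}u)\|^2\le(m+1)\|u\|^2,\qquad\sum_i\Bigl\|\int_{I_i}w\Bigr\|^2\le\|w\|_{L^1}\max_i\int_{I_i}\|w\|\longrightarrow0,
\]
and the same holds for $u',w'$. By the Schwarz inequality all terms which contain $w$ or $w'$ vanish in the limit. By Lemma \ref{lem:height} the remaining terms tend to $\int_0^t\langle u_s,u'_s\rangle\,ds$. This proves \eqref{eq:weak}.

Now let $M$ and $M'$ be uniformly bounded. Then $MK'$ and $KM'$ are integrands by Theorem \ref{theo:iter}. The entries of $K\Delta K'$ are $K_{i1}K'_{1j}$, and they satisfy \eqref{eq:integrable} by H\"older's inequality. By \eqref{eq:def} the integral of $K^*$ is $M^*$. It remains to apply \eqref{eq:weak} to $K^*$ and $K'$.
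\end{proof}

To return to biprocesses, put $(F_1\otimes G_1)\diamond(F_2\otimes G_2)=F_1P_0(G_1F_2)G_2$. In other words,
\begin{equation}\label{eq:diamond}
R_1\diamond R_2=[R_1\sharp a(\phi)]\,[R_2\sharp a^*(\phi)]\big|_\Gamma .
\end{equation}

\begin{coro}\label{coro:table}
For $i=1,2$ let $R_i$ be an adapted biprocess integrable with respect to a basic process $S_i$. Suppose that $M_i(t)=\int_0^tR_i\sharp dS_i$ is bounded uniformly in $t$. Then
\[
M_1(t)M_2(t)=\int_0^t(R_1M_2)\sharp dS_1+\int_0^t(M_1R_2)\sharp dS_2+Q(t),
\]
where all integrals exist and $Q$ is given by the table
\[
\begin{array}{c|cc}
 &S_2=A^*&S_2=\Lambda_\nu\\ \hline
S_1=A&\int R_1\diamond R_2\,dt&\int\bigl(R_1[R_2\sharp\gamma_\nu]\bigr)\sharp dA\\[3pt]
S_1=\Lambda_\mu&\int\bigl([R_1\sharp\gamma_\mu]R_2\bigr)\sharp dA^*&\int\bigl([R_1\sharp\gamma_\mu]R_2\bigr)\sharp d\Lambda_\nu
\end{array}
\]
For all other pairs $S_1,S_2$ we have $Q=0$.
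\end{coro}
\begin{proof}
The four entries of the table are the integrals of the four products $K_{i1}K'_{1j}$.
\end{proof}

This is the formula of \cite{Sn} with its assumptions 4--7 removed. The last entry of the table is stated there as $\int([R_1\sharp1]R_2)\sharp d\Lambda_{\mu\nu}$. That agrees with ours when the inner coefficients commute with $\gamma_\mu$; our expression is the one reached at the end of the proof in \cite{Sn}.

\subsection{The $q$-Brownian motion}
By Theorem \ref{theo:sharp} the boundedness assumed in Corollary \ref{coro:table} is not automatic. For $X$ with coefficients in its own algebra it is.

\begin{theo}\label{theo:itoX}
For $i=1,2$ let $U_i\in\El$, let $b_i$ be Bochner integrable with $b_i(t)\in\M_t$, and put $Y_i(t)=\int_0^tU_i\sharp dX+\int_0^tb_i\,ds$. Then $U_1Y_2+Y_1U_2\in\El$ and
\[
Y_1(t)Y_2(t)=\int_0^t(U_1Y_2+Y_1U_2)\sharp dX+\int_0^t(b_1Y_2+Y_1b_2+U_1\diamond U_2)\,ds .
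\]
All integrals converge in the operator norm. In particular, processes of this form make up a $*$-algebra.
\end{theo}
\begin{proof}
By Theorem \ref{theo:main} the processes $Y_i$ are norm continuous, uniformly bounded, and $Y_i(t)\in\M_t$. Hence $U_1Y_2$ and $Y_1U_2$ belong to $\El$. By \eqref{eq:h} and \eqref{eq:diamond} we have $\|U_1\diamond U_2\|\le\|U_1\|_h\|U_2\|_h$, so $U_1\diamond U_2$ is Bochner integrable, with value in $\M_t$ at time $t$. Now apply Theorem \ref{theo:ito} to the integrands
\[
\begin{pmatrix}b_i&U_i\sharp a(\phi)\\U_i\sharp a^*(\phi)&0\end{pmatrix}.\qedhere
\]
\end{proof}

It is noted in \cite{JKN2} that the lack of a norm estimate is what prevents the use of local assumptions on the coefficients of equations driven by $X$. We can now treat such equations. The idea of combining an $L^2$ contraction with a bound in the operator norm is taken from the free case in \cite{JKN2}.

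\begin{coro}
Let $b:\mathbb R\to\mathbb R$ and $f_j,g_j:\mathbb R\to\mathbb C$ $(1\le j\le k)$ be locally Lipschitz. For selfadjoint $y$ put $U(y)=\sum_j\bigl(f_j(y)\otimes g_j(y)+g_j(y)^*\otimes f_j(y)^*\bigr)$. For every $y_0\in\mathbb R$ the equation
\[
Y(t)=y_0+\int_0^tb(Y)\,ds+\int_0^tU(Y)\sharp dX
\]
has a unique maximal norm continuous selfadjoint solution with $Y(t)\in\M_t$. If its lifetime is finite, then $\|Y(t)\|$ tends to infinity there.
\end{coro}
\begin{proof}
Suppose that $Y(t_0)\in\M_{t_0}$ is given and $\|Y(t_0)\|\le\rho$. Let $c$ be a bound for $\|b(y)\|$ and $C_q\|U(y)\|_h$ on $\|y\|\le\rho+1$. Choose $\epsilon\le1$ with $2c\sqrt\epsilon\le1$. Consider the selfadjoint paths on $[t_0,t_0+\epsilon]$ which start at $Y(t_0)$ and satisfy $Y(t)\in\M_t$ and $\|Y(t)-Y(t')\|\le2c|t-t'|^{1/2}$. They form a complete metric space for the norm $\sup_t\|\cdot\|_2$. By Theorem \ref{theo:main} the Picard map preserves this space.

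For selfadjoint $y,y'$ we have $\|f(y)-f(y')\|_2\le{\rm Lip}(f)\|y-y'\|_2$, with the Lipschitz constant taken on an interval containing both spectra. Orthogonality of increments gives $\|\int U\sharp dX\|_2^2=\int\|U\sharp\omega\|_2^2\,dt$. So the Picard map is a contraction once $\epsilon$ is small in terms of $\rho$. The same estimate gives local uniqueness among all norm continuous solutions. Since $\epsilon$ depends only on $\rho$, the remaining claims follow by continuation.
\end{proof}

\section{Final remarks}
We have determined $C_q$ up to an absolute factor, but not exactly. For $U=U^*$ and $0\le q<1$, the natural candidate for the best constant is $\|X(1)\|=2/\sqrt{1-q}$. We have proved this only for $q=0$. For $q>0$ our method would seem to need a rearrangement inequality for $\tau(xP_0(y))$, analogous to Borell's inequality for the Gaussian measure, in place of Lemma \ref{lem:kappa}. For integrands which are not selfadjoint we do not know the exact constant even in the free case.

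\end{document}
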